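\documentclass[11pt,reqno]{amsart}
\usepackage{fullpage,amsfonts,amsmath,amssymb}

\theoremstyle{plain}
\newtheorem*{lem}{Lemma}
\newtheorem*{prop}{Proposition}
\newtheorem*{thm}{Theorem}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\ul}{\underline{\lambda}}
\newcommand{\bT}{\mathbf{T}}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\td}{td}
\DeclareMathOperator{\spc}{Spec}
\DeclareMathOperator{\homo}{Hom}
\DeclareMathOperator{\Ext}{Ext}

\title{Polarizations of conical symplectic resolutions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that a conical symplectic resolution need not admit a
\textit{polarization}, even in topological $K$--theory. For a simple group
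with minuscule coweights, all the minuscule resolutions of slices in the
affine Grassmannian have polarizations if and only if the group is of type
$A$. In type $D_4$ we find an example without one whose Chern classes are all
even. Among the symplectic resolutions attached to irreducible complex
reflection groups, exactly those for $G_4$ have no topological polarization.
\end{abstract}
\maketitle

\section{Introduction}

\subsection{}
Let $X$ be a conical symplectic resolution, acted on by a torus $\bT$ which
scales the symplectic form by a character $\hbar$. A \textit{polarization} of
$X$ is a class $T^{1/2}\in K_{\bT}(X)$ such that
\begin{equation}\label{pol}
TX = T^{1/2}+\hbar^{-1}(T^{1/2})^{\vee}.
\end{equation}
Such a class is part of the input for $K$--theoretic and elliptic stable
envelopes, \cite{OS}, \cite{AO}, \cite[2.2]{Ok}, for $3d$ mirror symmetry in
the form of \cite{RSVZ}, and for Hikita's conjectural canonical bases,
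\cite{Hi}. Cotangent bundles and their Hamiltonian reductions, and so all
Nakajima quiver varieties, have natural polarizations, \cite{MO}. For a
general conical resolution the existence of one is taken as a hypothesis. This
paper answers the question of whether that hypothesis always holds, and
examines it on two standard families whose members are not presented as such
reductions.

Forgetting the torus, (\ref{pol}) gives a class $E$ in the topological
$K$--theory of $X$ with $TX=E+E^{\vee}$. We call any such $E$ a
\textit{topological polarization}. Our negative results exclude these, so they
do not depend on the choice of $\bT$.

\subsection{}\label{res1}
Let $G$ be a simple group of adjoint type. To a sequence $\ul$ of minuscule
coweights and a dominant coweight $\mu$ is attached a conical symplectic
resolution $X^{\ul}_{\mu}$ of a slice in the affine Grassmannian of $G$,
\cite{KWWY}. For simply--laced $G$ the slice is the Coulomb branch of a quiver
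gauge theory, \cite{BFN}. In type $A$ these resolutions are quiver varieties,
\cite{MV}. In the other types Danilenko has studied their stable envelopes in
cohomology, where a polarization amounts only to a choice of signs,
\cite{Da}. Our main result is the following.

\begin{thm}
Suppose $G$ has a non--zero minuscule coweight. All the varieties
$X^{\ul}_{\mu}$ admit polarizations if and only if $G$ is of type $A$.
\end{thm}

\noindent More precisely, we prove:
\begin{itemize}
\item The variety $X^{(\lambda,\lambda^*,\lambda)}_{\lambda}$, where
$\lambda^*=-w_0\lambda$, has no topological polarization for any minuscule
$\lambda$ in types $B_n$, $C_n$ ($n\geq 2$), $E_6$ and $E_7$, and for the spin
coweights in type $D_n$ ($n\geq 6$).
\item In types $D_4$ and $D_5$ there is a sequence $\ul$ of length twelve and
a coweight $\mu$ for which $X^{\ul}_{\mu}$ has no topological polarization. In
type $D_4$ all its Chern classes are even.
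\end{itemize}

\subsection{}\label{res2}
The second family consists of the projective symplectic resolutions $X$ of
$(\h\oplus\h^*)/W$, where $W\subset GL(\h)$ is an irreducible complex
reflection group. By \cite{Be1} these exist exactly for $\mathfrak{S}_n$,
$G(\ell,1,n)$ and $G_4$. Using Gordon's results on baby Verma modules,
\cite{Go}, we prove:
\begin{itemize}
\item $X$ has a topological polarization if and only if $W\neq G_4$.
\end{itemize}
The resolutions for $G_4$, described explicitly in \cite{LS}, have dimension
four.

\subsection{}
If $TX=E+E^{\vee}$ then $c_2(X)$ is a square modulo $2$. For Hamiltonian
spaces this is the anomaly cancellation condition of \cite{BDFRT}, \cite{Te}
and \cite{BZSV}, which goes back to \cite{Wi}. We show that it fails for
$G_4$. However, it holds for our examples of types $D_4$, $D_n$ ($n\geq 6$),
$E_6$ and $E_7$, where the obstruction is instead the parity of an index in
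complex dimension six. Self--dual classes modulo those of the form
$E+E^{\vee}$ have been studied for their relation to Witt groups, see
\cite{Zi}. We have not found an earlier example of a conical symplectic
resolution without a polarization.

\subsection{}
Section 2 fixes notation, and Section 3 proves the result of \ref{res2}. In
Section 4 we recall the slices, treat type $A$ and give a reduction to Levi
subgroups. Sections 5 and 6 prove the two statements listed in \ref{res1}, and
hence the theorem. Section 7 contains some consequences and two open problems.

\section{Notation}

\subsection{}
Varieties are over $\C$, and $K(M)$ is the topological $K$--theory of $M$. We
write a vector bundle and its class by the same symbol. A class in
$H^{2k}(M)$ is said to have \textit{degree} $k$. Thus $\ch(y^{\vee})$ is
obtained from $\ch(y)$ by changing the sign of the components of odd degree.

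\subsection{}\label{test}
A class $y\in K(M)$ is \textit{stably hyperbolic} if $y=E+E^{\vee}+n$ for some
$E\in K(M)$ and $n\in\Z$. A \textit{test functional} on $M$ is an additive map
$\varphi:K(M)\longrightarrow\Z$ such that
$$\varphi(1)=0,\qquad \varphi(y^{\vee})=\varphi(y)\quad\text{for all }y.$$
A test functional takes even values on stably hyperbolic classes.

\section{Complex reflection groups}

\subsection{}\label{def}
Let $W$ be an irreducible complex reflection group and
$\pi:X\longrightarrow(\h\oplus\h^*)/W$ a projective symplectic resolution. Let
$H_c$ be the rational Cherednik algebra of $W$ at $t=0$, \cite{EG}, with $c$
generic, and let $Z$ be the spectrum of its centre. The universal Poisson
deformation of $X$ is a smooth family over $H^2(X,\C)$, trivial as a family of
$C^{\infty}$ manifolds, and its general fibre is isomorphic to such a variety
$Z$; see \cite{Na}, \cite{GK} and \cite{Be2}. Hence $Z$ is smooth, and there
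is a diffeomorphism $X\cong Z$ under which $TX$ and $TZ$ are isomorphic
complex vector bundles.

\subsection{}\label{even}
\textbf{Lemma.} \textit{The cohomology $H^*(Z,\Z)$ is free and vanishes in odd
dimensions.}
\begin{proof}
We work with $X$. The group $(\C^*)^2$ which scales $\h$ and $\h^*$ acts on
$X$. Its anti--diagonal subgroup preserves the symplectic form and fixes only
the origin of $(\h\oplus\h^*)/W$. So the fixed locus of this subgroup is a
smooth projective symplectic subvariety of $X$. A connected group acts
trivially on the holomorphic $2$--forms of a smooth projective variety, whereas
the diagonal subgroup rescales the symplectic form. The fixed locus is
therefore finite. The Bia\l ynicki-Birula decomposition for a generic
contracting cocharacter now paves $\pi^{-1}(0)$ by affine spaces, and $X$ is
homotopy equivalent to $\pi^{-1}(0)$.
\end{proof}

\subsection{}\label{gordon}
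The algebra $H_c$ is $\Z$--graded, with $\h$ and $\h^*$ in degrees $1$ and
$-1$, so $\C^*$ acts on $Z$ preserving the symplectic form. There is a finite
equivariant map $\Upsilon:Z\longrightarrow\h^*/W\times\h/W$, and the fixed
points of $Z$ are the points of $\Upsilon^{-1}(0)$. For a simple $W$--module
$S$ let $f_S(t)$ be its fake degree and $b_S$ the lowest exponent of $t$ in
$f_S$. As $Z$ is smooth, the following hold by \cite[Sections 4 and 5]{Go}.
\begin{enumerate}
\item The fixed points $p_S$ are indexed by the simple $W$--modules $S$. The
simple $H_c$--module $L(S)$ at $p_S$ affords the regular representation of
$W$.
\item The baby Verma module $M(S)$ is the tensor product of the coinvariant
algebra with $S$, as a graded $W$--module. It has head $L(S)$, and its other
composition factors are copies of $L(S)$ shifted into higher degree.
\item The local ring at $p_S$ of the scheme--theoretic fibre of $\Upsilon$
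over $0$ has Poincar\'e polynomial $t^{b_{S^*}-b_S}f_S(t)f_{S^*}(t^{-1})$.
\end{enumerate}

\subsection{}\label{weights}
In \ref{weights} and \ref{ell} let $W=G_4$. This is the binary tetrahedral
group, with fundamental invariants of degrees $4$ and $6$. Its fake degrees
are
$$1,\ t^4,\ t^8;\qquad t+t^3,\ t^3+t^5,\ t^5+t^7;\qquad t^2+t^4+t^6.$$
Let $p_1,p_2,p_3$ be the fixed points of the two--dimensional modules and
$p_0$ that of the three--dimensional module. Since $-1\in W$, the action on
$Z$ factors through $T=\C^*/\{\pm1\}$.

\begin{lem}
The weights of $T$ on the tangent space to $Z$ are $\pm1,\pm3$ at $p_1$, $p_2$
and $p_3$, and $\pm1,\pm2$ at $p_0$.
\end{lem}
\begin{proof}
Let $\pm a,\pm b$ be the weights of $\C^*$ at $p_S$. The fibre of $\Upsilon$
is cut out by a regular sequence of elements of weights $\pm4,\pm6$. Restrict
the class of its local ring to $p_S$ in equivariant $K$--theory. By
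\ref{gordon}(3) and the Koszul resolution,
$$t^{b_{S^*}-b_S}f_S(t)f_{S^*}(t^{-1})\prod_{w=\pm a,\pm b}(1-t^w)
=\prod_{w=\pm4,\pm6}(1-t^w).$$
Now $t^{-b_S}f_S(t)$ equals $(1-t^4)/(1-t^2)$ if $\dim S=2$ and
$(1-t^6)/(1-t^2)$ if $\dim S=3$. So $\{a,b\}$ is $\{2,6\}$, respectively
$\{2,4\}$. The weights of $T$ are half of these.
\end{proof}

\subsection{}\label{ell}
Let $\tau$ generate $H^2_T(\mathrm{pt},\Z)$. For $\alpha\in H^{2k}_T(Z,\Z)$
define an integer
$$\ell(\alpha)=\tau^{-k}\left(\alpha|_{p_1}+\alpha|_{p_2}+\alpha|_{p_3}
-3\alpha|_{p_0}\right).$$

\begin{lem}
The map $\ell$ vanishes on $H^2_T(Z,\Z)$.
\end{lem}
\begin{proof}
For a linear character $\chi$ of $W$ let $\mathbf{e}_{\chi}\in\C W$ be its
idempotent. The module $H_c\mathbf{e}_1$ is an equivariant vector bundle on
$Z$ whose fibre at $p_S$ is a shift of $L(S)$, \cite[Theorem 1.7]{EG}. Hence
$\mathcal{L}_{\chi}=\mathbf{e}_{\chi}H_c\mathbf{e}_1$ is an equivariant line
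bundle, and $\mathcal{L}_1$ is trivial. By \ref{gordon}(1) and (2), $\chi$
occurs exactly once in $L(S)$, in the lowest degree in which it occurs in
$M(S)$. That degree is $b_{\chi\otimes S^*}$. So the fibre of
$\mathcal{L}_{\chi}$ at $p_S$ lies in degree
$$b_{\chi\otimes S^*}-b_{S^*}.$$
Tensoring with $\chi$ permutes the two--dimensional modules and fixes the
three--dimensional one. Therefore $\ell(c_1(\mathcal{L}_{\chi}))=0$. Clearly
$\ell(\tau)=0$.

The group $G_4$ has two conjugacy classes of reflections, so
$\dim H^2(Z,\Q)=2$ by \cite[Theorem 1.8]{EG}, and $\dim H^2_T(Z,\Q)=3$. Choose
$\chi$ with $b_{\chi}=4$. The degrees of $\mathcal{L}_{\chi}$ and
$\mathcal{L}_{\chi^2}$ are $(0,0)$ at $p_0$, $(4,8)$ when $S^*=1$, and
$(4,-4)$ when $S^*=\chi$. Thus $\tau$, $c_1(\mathcal{L}_{\chi})$ and
$c_1(\mathcal{L}_{\chi^2})$ form a basis of $H^2_T(Z,\Q)$.
\end{proof}

\subsection{}\label{g4}
We can now prove the result of \ref{res2}.

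\begin{thm}
The resolution $X$ has a topological polarization if and only if $W\neq G_4$.
For $W=G_4$ the class $c_2(X)$ is not a square modulo $2$.
\end{thm}
\begin{proof}
By \ref{def} we may replace $X$ by $Z$. If $W\neq G_4$ then $W$ is
$G(\ell,1,n)$ or $\mathfrak{S}_n$, \cite{Be1}. In these cases $Z$,
respectively $Z\times\C^2$, is the Hamiltonian reduction of $V\oplus V^*$, for
a representation $V$ of a reductive group $R$ acting freely on the relevant
level set, \cite[Section 11]{EG}. Its tangent bundle has class $E+E^{\vee}$,
where $E$ is associated to $V-\operatorname{Lie}R$. The factor $\C^2$ only
changes $E$ by $1$.

Let $W=G_4$ and suppose that $c_2(Z)=\kappa^2+2\xi$ in $H^4(Z,\Z)$. By Lemma
\ref{even}, $H^*_T(Z,\Z)\longrightarrow H^*(Z,\Z)$ is surjective with kernel
generated by $\tau$. So we can write
$$c_2^T(Z)=\tilde{\kappa}^2+2\tilde{\xi}+\tau\eta$$
with $\tilde{\kappa},\eta\in H^2_T(Z,\Z)$ and $\tilde{\xi}\in H^4_T(Z,\Z)$.
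Lemma \ref{ell} gives $\ell(\tau\eta)=0$ and
$\ell(\tilde{\kappa}^2)\equiv\ell(\tilde{\kappa})=0$ modulo $2$. Hence
$\ell(c_2^T(Z))$ is even. But by Lemma \ref{weights}
$$\ell(c_2^T(Z))=-3(1^2+3^2)+3(1^2+2^2)=-15,$$
a contradiction. Finally, $TZ=E+E^{\vee}$ would give
$c_2(Z)=2c_2(E)-c_1(E)^2$.
\end{proof}

\section{Slices in the affine Grassmannian}

\subsection{}\label{slices}
Let $G$ be simple of adjoint type, with Lie algebra $\g$ and maximal torus
$A$. Let $\Gr=G((z))/G[[z]]$. A coweight $\nu$ gives a point $z^{\nu}$, whose
$G[[z]]$--orbit is denoted $\Gr^{\nu}$. The torus $\bT=A\times\C^*$ acts, the
second factor by loop rotation. Let $\hbar$ be the weight of $z$.

Given minuscule coweights $\ul=(\lambda_1,\ldots,\lambda_N)$, let $Y$ be the
variety of chains $z^0=L_0,L_1,\ldots,L_N$ in $\Gr$ with $L_{i-1}$ and $L_i$
in relative position $\lambda_i$. It is smooth and projective. Let
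$m:Y\longrightarrow\Gr$ send a chain to $L_N$. For a dominant
$\mu\leq\sum\lambda_i$ set
$$X=X^{\ul}_{\mu}=m^{-1}\left(G_1[z^{-1}]\cdot z^{\mu}\right),\qquad
F=m^{-1}(z^{\mu}),$$
where $G_1[z^{-1}]$ is the kernel of evaluation at $z=\infty$. Then $X$ is a
conical symplectic resolution of the affine variety $m(X)$, with central fibre
$F$ and symplectic form of weight $\hbar$; see \cite[Theorem 2.9]{KWWY} and
\cite[Section 2]{Da}.

The group $G[[z]]$ acts on $Y$, and $G_1[z^{-1}]\cdot z^{\mu}$ is a
transversal slice to $\Gr^{\mu}$. So a $\bT$--stable complement in $\g[[z]]$
to the stabiliser of $z^{\mu}$ trivialises the normal bundle of $X$ in $Y$,
and
\begin{equation}\label{normal}
TY|_X=TX+T_{z^{\mu}}\Gr^{\mu}\quad\text{in }K_{\bT}(X).
\end{equation}
The last term is constant, that is, it lies in $K_{\bT}(\mathrm{pt})$.

\subsection{}\label{loops}
Let $G_c\subset G$ be a compact form. The group of based polynomial loops in
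$G_c$ maps homeomorphically onto $\Gr$, and its inclusion in $\Omega G_c$ is a
homotopy equivalence, \cite[Chapter 8]{PS}. For minuscule $\lambda$ this
identifies $\Gr^{\lambda}$ with the set of loops
$\gamma_{\xi}(e^{i\theta})=\exp(i\theta\xi)$, where $\xi$ is $G_c$--conjugate
to $\lambda$. The tangent space at $\gamma_{\xi}$ is the $1$--eigenspace of
$\operatorname{ad}\xi$ on $\g$. Setting $L_i=\gamma_1\cdots\gamma_iL_0$ gives
a homeomorphism
\begin{equation}\label{prod}
Y\cong\Gr^{\lambda_1}\times\cdots\times\Gr^{\lambda_N},
\end{equation}
under which $m$ is multiplication of loops. Since $Y$ is an iterated fibre
bundle, the class of $TY$ is the sum of the pullbacks of the
$T\Gr^{\lambda_i}$.

\subsection{}\label{typeA}
The next result also follows from \cite{MV}. We include a direct proof.

\begin{prop}
If $G=PGL_n$ then every $X^{\ul}_{\mu}$ has a polarization.
\end{prop}
\begin{proof}
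Regard a point of $Y$ as a chain of lattices $L_0\subset\cdots\subset L_N$ in
$\C((z))^n$ with $zL_i\subset L_{i-1}$. Put $E_i=L_i/L_{i-1}$, $E=\sum E_i$,
$V=z^{-1}L_0/L_0$ and $P=\sum_{j<i}E_jE_i^{\vee}$. The $i$th relative tangent
bundle is $\homo(E_i,z^{-1}L_{i-1}/L_i)$, and
$$z^{-1}L_{i-1}/L_i=V+(\hbar^{-1}-1)\sum_{j<i}E_j-E_i.$$
Using $\sum E_iE_i^{\vee}=EE^{\vee}-P-P^{\vee}$ we obtain
$$TY=VE^{\vee}-EE^{\vee}+P^{\vee}+\hbar^{-1}P.$$
On $X$ the bundle $E=L_N/L_0$ is pulled back from the affine cone $m(X)$, so
its class is constant. By (\ref{normal}),
$TX=P^{\vee}+\hbar^{-1}P+C$ with $C$ constant. The symplectic form gives
$C=\hbar^{-1}C^{\vee}$. As $\hbar$ is not a square, the involution
$\chi\mapsto\hbar^{-1}\chi^{-1}$ fixes no character of $\bT$. Hence
$C=C_1+\hbar^{-1}C_1^{\vee}$ for some $C_1$, and $P^{\vee}+C_1$ is a
polarization.
\end{proof}

\subsection{}\label{levi}
Say that $(\ul,\mu)$ is \textit{obstructed} if $TY|_F$ is not stably
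hyperbolic. By (\ref{normal}), $X^{\ul}_{\mu}$ then has no topological
polarization.

Let $M\supset A$ be a Levi subgroup of $G$ whose adjoint quotient $G'$ is
simple, and let $(\ul',\mu')$ be data as in \ref{slices} for $G'$. Suppose
each $\lambda'_i$ is the image of a coweight $\nu_i$ of $A$ which is conjugate
to a minuscule coweight $\lambda_i$ of $G$. Let $\eta$ be the lift of $\mu'$
such that $\sum\nu_i-\eta$ lies in the coroot lattice of $M$, and let $\mu$ be
the dominant conjugate of $\eta$.

\begin{lem}
If $(\ul',\mu')$ is obstructed then so is $(\ul,\mu)$.
\end{lem}
\begin{proof}
After conjugating $M$ we may assume that $\eta=\mu$. Let $Y'$ and $F'$ be the
varieties for $G'$. Then $Y'$ is isomorphic to the variety of chains of type
$(\nu_1,\ldots,\nu_N)$ in the affine Grassmannian of $M$. This is a component
of the fixed locus in $Y$ of the connected centre $S$ of $M$, and
$F'=Y'\cap F$. Decompose the restriction of (\ref{normal}) to $F'$ into
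$S$--weights. The part of weight zero shows that $TY'$ and $(TX)^S$ differ by
an integer on $F'$. Since $S$ preserves the symplectic form, the other weight
spaces of $TX|_{F'}$ occur in dual pairs. So $TY|_{F'}-TY'|_{F'}$ is stably
hyperbolic, and the lemma follows.
\end{proof}

\section{Three minuscule coweights}

\subsection{}\label{pairs}
For $(r,s)=(1,1)$, $(2,2)$ and $(3,1)$ let $\g$ be $\mathfrak{sp}_4$,
$\mathfrak{so}_{12}$ and $\mathfrak{e}_6$ respectively. In each case $\g$ has
a symmetric subalgebra $\mathfrak{sl}_{2r}\oplus\mathfrak{sl}_{2s}$, and
\begin{equation}\label{symm}
\g=\mathfrak{sl}_{2r}\oplus\mathfrak{sl}_{2s}\oplus
\left(\Lambda^r\C^{2r}\otimes\Lambda^s\C^{2s}\right).
\end{equation}
Choose $G_c$ so that its Lie algebra contains
$\mathfrak{su}_{2r}\oplus\mathfrak{su}_{2s}$. For a line $p\in\PP^{2r-1}$ let
$\xi_p\in\mathfrak{sl}_{2r}$ be the orthogonal projection onto $p$ minus the
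scalar $1/2r$. Define $\eta_q\in\mathfrak{sl}_{2s}$ for $q\in\PP^{2s-1}$ in
the same way.

The eigenvalues of $\xi_p$ are $0,\pm1$ on $\mathfrak{sl}_{2r}$ and $\pm1/2$
on $\Lambda^r\C^{2r}$, the $(-1/2)$--eigenspace being $\Lambda^r(p^{\perp})$.
So $\xi_p+\eta_q$ has eigenvalues $0,\pm1$ on $\g$, and is conjugate to a
minuscule coweight $\lambda$. For $\mathfrak{so}_{12}$ it acts on $\C^{12}$
with eigenvalues $\pm1/2$, so $\lambda$ is a spin coweight. We may assume that
$\xi_{p_0}+\eta_{q_0}=\lambda$ for base points $p_0,q_0$.

\subsection{}\label{three}
\textbf{Proposition.} \textit{In these three cases
$((\lambda,\lambda^*,\lambda),\lambda)$ is obstructed.}
\begin{proof}
Let $B=\PP^{2r-1}\times\PP^{2s-1}$. Using (\ref{prod}), define a continuous
map $f:B\longrightarrow Y$ by
$$f(p,q)=\left(\gamma_{\xi_p+\eta_{q_0}},\ \gamma_{-\xi_p-\eta_q},\
\gamma_{\xi_{p_0}+\eta_q}\right).$$
Every $\xi$ commutes with every $\eta$, so the product of the three loops is
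$\gamma_{\xi_{p_0}+\eta_{q_0}}$. Thus $f$ maps $B$ into $F$.

For $y\in K(B)$ put
$$\varphi(y)=\chi(B,y\otimes\OO(-r,-s)).$$
The line bundle $\OO(-r,-s)$ is a square root of the canonical bundle and
$\dim B$ is even. So $\varphi(y^{\vee})=\varphi(y)$ by Serre duality. Since
$\chi(\PP^{2r-1},\OO(-r))=0$, and likewise for $s$, the map $\varphi$ vanishes
on every class pulled back from one of the two factors. In particular it is a
test functional.

The first and third summands of $f^*TY$ are pulled back from one factor. The
second is the $(-1)$--eigenspace of $\xi_p+\eta_q$. By (\ref{symm}) it is the
sum of two bundles pulled back from one factor and of
$\Lambda^r(p^{\perp})\otimes\Lambda^s(q^{\perp})$. On $\PP^{2r-1}$ we have
$p^{\perp}\cong T\PP^{2r-1}(-1)$, and so
$\Lambda^r(p^{\perp})\cong\Omega^{r-1}(r)$. Therefore
$$\varphi(f^*TY)=\chi(\PP^{2r-1},\Omega^{r-1})\,\chi(\PP^{2s-1},\Omega^{s-1})
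=(-1)^{r+s}.$$
This is odd, so $TY|_F$ is not stably hyperbolic.
\end{proof}

\subsection{}\label{most}
The first statement listed in \ref{res1} now follows.

\begin{thm}
Let $\lambda$ be a minuscule coweight in type $B_n$ or $C_n$ $(n\geq2)$, $E_6$
or $E_7$, or a spin coweight in type $D_n$ $(n\geq6)$. Then
$X^{(\lambda,\lambda^*,\lambda)}_{\lambda}$ has no topological polarization.
\end{thm}
\begin{proof}
Diagram automorphisms extend Proposition \ref{three} to both spin coweights of
$D_6$ and both minuscule coweights of $E_6$. In general take a Levi subgroup of
type $B_2=C_2$ in $B_n$ or $C_n$, of type $D_6$ in $D_n$, and of type $E_6$ in
$E_7$. Some Weyl conjugate $\nu$ of $\lambda$ maps to one of the coweights just
treated. Apply Lemma \ref{levi} with $(\nu_1,\nu_2,\nu_3)=(\nu,-\nu,\nu)$, for
which $\eta=\nu$.
\end{proof}

\section{The case of $D_4$}

\subsection{}\label{d4}
In this section $G$ is of type $D_4$ and $\sigma$ is a triality automorphism
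preserving $G_c$ and $A$. The minuscule coweights are $\lambda$,
$\sigma\lambda$ and $\sigma^2\lambda$, and $Q=\Gr^{\lambda}$ is a smooth
quadric of dimension six. Let $\ul$ consist of four copies of
$(\lambda,\sigma\lambda,\sigma^2\lambda)$ and let $\mu=0$. Then $X$ is open in
$Y$, of dimension $72$. We will construct a test functional on $F$ from its
values on cohomology classes.

\subsection{}\label{descend}
Let $I$ be the ideal of $H^*(Y,\Q)$ generated by $m^*H^{>0}(\Gr,\Q)$.

\begin{lem}
Let $\psi:H^*(Y,\Q)\longrightarrow\Q$ be a linear map which vanishes on $I$,
on $1$ and on classes of odd degree, and which takes integer values on
$\ch K(Y)$. Then $\psi\circ\ch$ factors through a test functional on $F$.
\end{lem}
\begin{proof}
We use a theorem of Ginzburg, \cite{Gi1}, \cite{Gi2}: for semisimple
$G[[z]]$--equivariant perverse sheaves $\mathcal{P},\mathcal{P}'$ on $\Gr$,
hypercohomology induces an isomorphism
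$$\Ext^*(\mathcal{P},\mathcal{P}')\longrightarrow
\homo_{H^*(\Gr)}\left(H^*(\mathcal{P}),H^*(\mathcal{P}')\right).$$
Take $\mathcal{P}=m_*\C_Y[\dim Y]$ and let $\mathcal{P}'$ be the skyscraper
sheaf at $z^0$. The left hand side is the dual of $H^*(F,\C)$ and the right
hand side is the dual of $H^*(Y,\C)/I\otimes\C$. So $\psi$ factors through
restriction to $F$.

It remains to see that $K(Y)\longrightarrow K(F)$ is surjective. Choose a
cocharacter of $\bT$ whose attracting sets on $m(Y)$ are Iwahori orbits. It
has finitely many fixed points on $Y$. The Iwahori orbit of $z^0$ is a point,
so $F$ is a union of attracting cells of $Y$. Hence $Y\setminus F$ is paved by
affine spaces, and $K^1(Y,F)=0$.
\end{proof}

\subsection{}\label{quadric}
Let $L=\OO_Q(1)$ and $x=c_1(L)$. Let $\Pi,\Pi'\subset Q$ be linear subspaces of
dimension three from the two families, and put $\delta=[\Pi]-[\Pi']$. Then
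$H^*(Q,\Q)$ has basis $1,x,\ldots,x^6,\delta$, and
$$x^3=[\Pi]+[\Pi'],\qquad x\delta=0,\qquad TQ=8L-1-L^2.$$

\begin{lem}
The group $\ch K(Q)$ is spanned by the classes $e^{kx}$ and
$\frac12(x^3+\delta)e^{kx}$, for $k\in\Z$.
\end{lem}
\begin{proof}
The leading terms of the Chern characters of $(1-L^{-1})^i$ and
$(1-L^{-1})^i\OO_{\Pi}$, for $0\leq i\leq3$, form a basis of $H^*(Q,\Z)$. So
$K(Q)$ is spanned by the $L^k$ and the $L^k\OO_{\Pi}$. On $\Pi$, where
$x^4=0$,
$$\frac{\td(\Pi)}{\td(Q)}=e^{-x}\left(\frac{\sinh(x/2)}{x/2}\right)^4
\frac{x}{\sinh x}=e^{-x}.$$
By Grothendieck--Riemann--Roch,
$\ch(L\OO_{\Pi})=[\Pi]=\frac12(x^3+\delta)$.
\end{proof}

\subsection{}\label{triality}
Write $x_i,\delta_i,L_i$ for the classes pulled back from the $i$th factor of
$Q^{\times4}$. Using (\ref{prod}), define $j:Q^{\times4}\longrightarrow Y$ by
$$j(\gamma_1,\ldots,\gamma_4)=(\gamma_1,\sigma\gamma_1,\sigma^2\gamma_1,\ldots,
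\gamma_4,\sigma\gamma_4,\sigma^2\gamma_4).$$
Then
\begin{equation}\label{jT}
j^*TY=3\sum_{i=1}^4\left(8L_i-1-L_i^2\right).
\end{equation}

\begin{lem}
The image $j^*I$ lies in the ideal generated by $\sum x_i$ and $\sum x_i^5$.
\end{lem}
\begin{proof}
The ring $H^*(BG_c,\Q)$ is polynomial on generators of degrees $2,4,4,6$.
Transgression to $\Omega G_c=\Omega^2BG_c$ kills decomposable elements and
sends the generators to classes $\beta$ of degrees $1,3,3,5$. These generate
the cohomology of the neutral component, which contains $m(Y)$, and they are
additive under multiplication of loops. Thus
$$j^*m^*\beta=\sum_{i=1}^4\mathrm{pr}_i^*
\left((\beta+\sigma^*\beta+\sigma^{*2}\beta)|_Q\right).$$
Triality acts on the two--dimensional space of indecomposable quartic
invariants with eigenvalues $e^{\pm2\pi i/3}$. So the right hand side is zero
when $\beta$ has degree $3$. In degrees $1$ and $5$ the cohomology of $Q$ is
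spanned by $x$ and $x^5$.
\end{proof}

\subsection{}\label{poly}
Let $t_1,\ldots,t_4$ be variables and $\partial_i=\partial/\partial t_i$. Put
$$u=t_1-t_2,\qquad v=t_3-t_2,\qquad w=t_2-t_4,\qquad w'=t_1-t_4.$$
The polynomials $c(n)=(n^3-n)/6$ and $d(n)=(n^4-n^2)/12$ take integer values on
$\Z$. Define
\begin{gather*}
\Psi=c(u)c(v)-d(w)\,u(u-v)+2\,d(w')\,uv,\\
\Gamma_1=c(v)-v,\qquad \Gamma_2=c(u-v)+(u-v)(v+w)^2,\qquad
\Gamma_3=c(u),\qquad \Gamma_4=0.
\end{gather*}
Then $\Psi$ is an even polynomial of degree six, with integer values on $\Z^4$.
Each $\Gamma_i$ is odd, has degree at most three and does not involve $t_i$;
for $i=2$ note that $u-v=t_1-t_3$ and $v+w=t_3-t_4$.

\begin{lem}
Let $e_1,\ldots,e_4$ be the standard basis of $\Z^4$.
\begin{enumerate}
\item The operators $\sum\partial_i$ and $\sum\partial_i^5$ annihilate $\Psi$
and each $\Gamma_k$.
\item For each $i$, $\partial_i^3\Psi+\Gamma_i$ takes even integer values on
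$\Z^4$.
\item $\Psi$ vanishes at $0$, at each $e_i$ and at $2e_1,2e_3,2e_4$, whilst
$\Psi(2e_2)=1$.
\end{enumerate}
\end{lem}
\begin{proof}
We have $c'(n)=(3n^2-1)/6$, $c''(n)=n$ and $d''(n)=n^2-1/6$.

(1) All five polynomials depend only on the differences of the $t_i$, and the
$\Gamma_k$ have degree less than five. The Leibniz rule gives
$$\partial_1^5\Psi=20v,\qquad\partial_2^5\Psi=-10(u+v)+10(u-v)=-20v,\qquad
\partial_3^5\Psi=\partial_4^5\Psi=0.$$

(2) In the same way,
\begin{align*}
\partial_1^3\Psi&=c(v)-v+2v(2uw'+3w'^2),\\
\partial_2^3\Psi&=-c(u)-c(v)-\tfrac32uv(u+v)+v+(u-v)(3w^2-2uw),\\
\partial_3^3\Psi&=c(u),\\
\partial_4^3\Psi&=2wu(u-v)-4w'uv.
\end{align*}
This settles $i=1,3,4$. Since $c(u-v)=c(u)-c(v)-\frac12uv(u-v)$,
$$\partial_2^3\Psi+\Gamma_2=-8c(v)-2u^2v+2w(u-v)(2w-u+v).$$

(3) On the $t_3$ and $t_4$ axes $u=0$, and on the $t_1$ axis $v=w=0$. So $\Psi$
vanishes on these axes. On the $t_2$ axis $u=v=-t_2$ and $w'=0$, so there
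$\Psi=c(t_2)^2$.
\end{proof}

\subsection{}\label{last}
We can now prove the second statement listed in \ref{res1}. Together with
Proposition \ref{typeA} and Theorem \ref{most} it completes the proof of the
main theorem, as $G_2$, $F_4$ and $E_8$ have no minuscule coweights.

\begin{thm}
The pair $(\ul,0)$ of \ref{d4} is obstructed. There is also an obstructed pair
with twelve coweights in type $D_5$.
\end{thm}
\begin{proof}
Write $t\cdot x=\sum t_ix_i$. Define a linear map
$\varphi:H^*(Q^{\times4},\Q)\longrightarrow\Q$, zero in degrees greater than
six, by
\begin{gather*}
\varphi(e^{t\cdot x})=\Psi(t),\qquad
\varphi(\delta_ie^{t\cdot x})=\Gamma_i(t),\\
\varphi(\delta_i\delta_k)=-\left(\partial_i^3\partial_k^3\Psi
+\partial_k^3\Gamma_i+\partial_i^3\Gamma_k\right)\qquad(i\neq k).
\end{gather*}
The last expression is a constant. Comparing coefficients of monomials in $t$,
these formulas prescribe $\varphi$ on a basis of the cohomology of degree at
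most six. They respect the relation $x_i\delta_i=0$ because $\Gamma_i$ does not
involve $t_i$. As $\Psi$ is even and the $\Gamma_i$ are odd, $\varphi$ vanishes
in odd degrees.

Multiplying the argument of $\varphi$ by $x_i$ amounts to applying
$\partial_i$. So by Lemma \ref{poly}(1), $\varphi$ vanishes on the ideal
generated by $\sum x_i$ and $\sum x_i^5$.

Put $a_i=\frac12(x_i^3+\delta_i)$. By Lemma \ref{quadric} and the K\"unneth
formula, $\ch K(Q^{\times4})$ is spanned by the products of $e^{t\cdot x}$, for
$t\in\Z^4$, with distinct $a_i$. We have
$$\varphi(e^{t\cdot x})=\Psi(t),\qquad
\varphi(a_ie^{t\cdot x})=\tfrac12(\partial_i^3\Psi+\Gamma_i)(t),\qquad
\varphi(a_ia_ke^{t\cdot x})=0,$$
and products of three or more $a_i$ have degree greater than six. By Lemma
\ref{poly}(2), $\varphi$ takes integer values on $\ch K(Q^{\times4})$.

Now let $\psi=\varphi\circ j^*$. It vanishes on $I$ by Lemma \ref{triality},
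and $\psi(1)=\Psi(0)=0$. So Lemma \ref{descend} provides a test functional on
$F$. By (\ref{jT}) and Lemma \ref{poly}(3) its value on $TY|_F$ is
$$3\sum_{i=1}^4\left(8\Psi(e_i)-\Psi(0)-\Psi(2e_i)\right)=-3.$$
This is odd, proving the first claim.

In type $D_5$ take the Levi subgroup of type $D_4$ given by the last four
coordinates. The coweights $(0,1,0,0,0)$ and $\frac12(1,1,1,1,\pm1)$ are
conjugate to minuscule coweights and map to the three minuscule coweights of
$D_4$. The second claim follows from Lemma \ref{levi}.
\end{proof}

\section{Remarks}

\subsection{}
For the quadric of \ref{d4} we have $c(TQ)=(1+x)^8/(1+2x)\equiv1$ modulo $2$.
So by \ref{loops} all Chern classes of positive degree of the example in type
$D_4$ are even.

For the simply--laced examples of Theorem \ref{most}, $H^4(\Gr^{\lambda},\Z)$
is generated by the square of the hyperplane class $x$, and
$c_1(\Gr^{\lambda})$ is $(2n-2)x$, $12x$ or $18x$. If
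$c_2(\Gr^{\lambda})=ax^2$ then $c_2(X)\equiv a\sum x_i^2\equiv(a\sum x_i)^2$
modulo $2$. The condition on $c_2$ is therefore not sufficient for a
polarization to exist.

\subsection{}
A free Hamiltonian reduction of a cotangent bundle has a topological
polarization, as in the proof of Theorem \ref{g4}. So does a parabolic Slodowy
variety, since it has trivial normal bundle of even rank in some $T^*(G/P)$.
None of our examples is isomorphic to a variety of either kind, even after
taking the product with a symplectic vector space. In particular, the
constructions recalled in the introduction cannot be applied to them without
changing the definitions.

\subsection{}
The main theorem decides the question for each group $G$, but not for each
individual slice. An obstructed pair remains obstructed if we append a
minuscule coweight $\lambda_{N+1}$ and replace $\mu$ by the dominant conjugate
of $\mu+\nu$, for any Weyl conjugate $\nu$ of $\lambda_{N+1}$. Indeed,
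appending the constant loop $\gamma_{\nu}$ embeds $F$ in the fibre over
$z^{\mu+\nu}$ and changes $TY|_F$ by an integer. On the other hand
$X^{(\lambda,\lambda^*)}_0$ is the cotangent bundle of $\Gr^{\lambda}$, so it
has a polarization in every type. We leave two problems open.

\smallskip\textbf{Problem 1:} Determine all pairs $(\ul,\mu)$ for which
$X^{\ul}_{\mu}$ has a polarization.

\smallskip\textbf{Problem 2:} If $X^{\ul}_{\mu}$ has a topological
polarization, does it have a $\bT$--equivariant one?

\begin{thebibliography}{BDFRT}

\bibitem[AO]{AO} M.~Aganagic and A.~Okounkov, \textit{Elliptic stable
envelopes}, J. Amer. Math. Soc. \textbf{34} (2021); arXiv:1604.00423.

\bibitem[Be1]{Be1} G.~Bellamy, \textit{On singular Calogero--Moser spaces},
Bull. London Math. Soc. \textbf{41} (2009).

\bibitem[Be2]{Be2} G.~Bellamy, \textit{Counting resolutions of symplectic
quotient singularities}, Compos. Math. \textbf{152} (2016).

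\bibitem[BZSV]{BZSV} D.~Ben-Zvi, Y.~Sakellaridis and A.~Venkatesh,
\textit{Relative Langlands duality}, arXiv:2409.04677.

\bibitem[BDFRT]{BDFRT} A.~Braverman, G.~Dhillon, M.~Finkelberg, S.~Raskin and
R.~Travkin, \textit{Coulomb branches of noncotangent type}, with appendices by
G.~Dhillon and T.~Johnson-Freyd, arXiv:2201.09475.

\bibitem[BFN]{BFN} A.~Braverman, M.~Finkelberg and H.~Nakajima,
\textit{Coulomb branches of $3d$ $\mathcal{N}=4$ quiver gauge theories and
slices in the affine Grassmannian}, Adv. Theor. Math. Phys. \textbf{23} (2019).

\bibitem[Da]{Da} I.~Danilenko, \textit{Stable envelopes for slices of the
affine Grassmannian}, arXiv:2210.09967.

\bibitem[EG]{EG} P.~Etingof and V.~Ginzburg, \textit{Symplectic reflection
algebras, Calogero--Moser space, and deformed Harish-Chandra homomorphism},
Invent. Math. \textbf{147} (2002).

\bibitem[Gi1]{Gi1} V.~Ginzburg, \textit{Perverse sheaves and $\C^*$--actions},
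J. Amer. Math. Soc. \textbf{4} (1991).

\bibitem[Gi2]{Gi2} V.~Ginzburg, \textit{Perverse sheaves on a loop group and
Langlands' duality}, arXiv:alg-geom/9511007.

\bibitem[GK]{GK} V.~Ginzburg and D.~Kaledin, \textit{Poisson deformations of
symplectic quotient singularities}, Adv. Math. \textbf{186} (2004).

\bibitem[Go]{Go} I.~Gordon, \textit{Baby Verma modules for rational Cherednik
algebras}, Bull. London Math. Soc. \textbf{35} (2003).

\bibitem[Hi]{Hi} T.~Hikita, \textit{Elliptic canonical bases for toric
hyper--K\"ahler manifolds}, arXiv:2003.03573.

\bibitem[KWWY]{KWWY} J.~Kamnitzer, B.~Webster, A.~Weekes and O.~Yacobi,
\textit{Yangians and quantizations of slices in the affine Grassmannian},
Algebra Number Theory \textbf{8} (2014); arXiv:1209.0349.

\bibitem[LS]{LS} M.~Lehn and C.~Sorger, \textit{A symplectic resolution for the
binary tetrahedral group}, S\'emin. Congr. \textbf{24} (2012).

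\bibitem[MO]{MO} D.~Maulik and A.~Okounkov, \textit{Quantum groups and quantum
cohomology}, Ast\'erisque \textbf{408} (2019).

\bibitem[MV]{MV} I.~Mirkovi\'c and M.~Vybornov, \textit{Comparison of quiver
varieties, loop Grassmannians and nilpotent cones in type $A$}, Adv. Math.
\textbf{407} (2022).

\bibitem[Na]{Na} Y.~Namikawa, \textit{Poisson deformations of affine symplectic
varieties}, Duke Math. J. \textbf{156} (2011).

\bibitem[Ok]{Ok} A.~Okounkov, \textit{Inductive construction of stable
envelopes}, arXiv:2007.09094.

\bibitem[OS]{OS} A.~Okounkov and A.~Smirnov, \textit{Quantum difference
equation for Nakajima varieties}, arXiv:1602.09007.

\bibitem[PS]{PS} A.~Pressley and G.~Segal, \textit{Loop groups}, Oxford
University Press, 1986.

\bibitem[RSVZ]{RSVZ} R.~Rim\'anyi, A.~Smirnov, A.~Varchenko and Z.~Zhou,
\textit{$3d$ mirror symmetry and elliptic stable envelopes}, arXiv:1902.03677.

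\bibitem[Te]{Te} C.~Teleman, \textit{Coulomb branches for quaternionic
representations}, arXiv:2209.01088.

\bibitem[Wi]{Wi} E.~Witten, \textit{An $SU(2)$ anomaly}, Phys. Lett. B
\textbf{117} (1982).

\bibitem[Zi]{Zi} M.~Zibrowius, \textit{Witt groups of complex cellular
varieties}, Doc. Math. \textbf{16} (2011).

\end{thebibliography}
\end{document}
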